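\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\theoremstyle{remark}
\newtheorem*{introexample}{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\CP}{\C\mathrm P}
\newcommand{\W}{\mathcal W}
\newcommand{\Win}{\W_B^{\mathrm{in}}}
\newcommand{\sd}{\mathsf d}
\newcommand{\dd}{\mathrm d}
\newcommand{\ddb}{i\partial\bar\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\tB}{\widetilde B}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Bis}{Bis}
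\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\RCD}{RCD}

\title[Wasserstein geometry of divisors]{Curvature and singularities in the Wasserstein geometry of divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the inner Wasserstein distance on the space of projective hypersurfaces of a given degree and, more generally, on base-point-free complete linear systems in regular projective manifolds with nonnegative Ricci curvature. We prove that this space inherits the lower Ricci bound of the ambient manifold, as a noncollapsed RCD space, and we compute its volume density at every divisor as a product of algebraic invariants. It follows that the log canonical threshold is constant along the interior of every geodesic, and is there at least as large as at either endpoint. Finally, smooth hypersurfaces of degree $d\geq2$ in $\CP^n$ form a geodesically convex set if and only if $n\leq2$.
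\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Which singularities can appear when a hypersurface is moved in the cheapest possible way? Antonini, Cavalletti and Lerario \cite{ACL} measured the cost of a deformation of hypersurfaces in $\CP^n$ by the Wasserstein length of the curve of normalized volume measures. Cavalletti, Cecchi and Lerario \cite{CCL} extended this construction to analytic cycles in a compact K\"ahler manifold. They proved that optimal deformations exist, and that on smooth cycles the cost is the Weil--Petersson length. For cycles in projective space, Yang \cite{Yang} identified the metric completion, and proved that the space of hypersurfaces is compact.

These results do not say which cycles an optimal deformation passes through. For $n=1$ the answer is known. The space of hypersurfaces is then a symmetric product of the sphere, and distinct points do not collide under optimal transport. So a geodesic between polynomials with simple roots avoids the discriminant. This is the basis of the application to condition numbers in \cite{ACL}. The argument works because geodesics of the symmetric product are also geodesics of the ambient Wasserstein space, which is false for $n\geq2$.

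In this paper we find the statement that holds in all dimensions: optimal deformations do not worsen the log canonical threshold. We also determine the dimensions in which they avoid the discriminant. Both results come from a curvature bound for the space of divisors, combined with an exact formula relating its metric singularities to the singularities of the divisors.

Throughout, $M$ is a connected complex projective manifold of dimension $n$, with K\"ahler form $\omega$ and Riemannian metric $g$, such that
\[
 H^1(M,\mathcal O_M)=0,\qquad \Ric_g\geq\lambda g\quad\text{for some }\lambda\geq0.
\]
Examples are $\CP^n$, any Fano manifold with a K\"ahler metric of positive Ricci curvature, and simply connected projective Calabi--Yau manifolds. We fix a globally generated line bundle $L$ and set
\[
 V:=H^0(M,L),\qquad B:=\mathbb P(V),\qquad N:=\dim_\C B\geq1.
\]
Thus $B$ is a connected component of the space of effective divisors. We use the same letter for a nonzero section $p$ and its class in $B$. Its divisor is $Z(p)$, and $\mu_p$ is the volume measure of $Z(p)$, counted with multiplicities and normalized to have mass one. The \emph{inner Wasserstein distance} $\Win$ is the infimum of the $2$-Wasserstein lengths of $t\mapsto\mu_{p_t}$ over paths in $B$ with given endpoints. A \emph{geodesic} is always minimizing and has constant speed.

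The \emph{good locus} $\tB\subset B$ consists of the smooth reduced divisors. A tangent vector $v$ at $p\in\tB$ determines a holomorphic normal field $\nu_v$ along $Z(p)$, and its Weil--Petersson norm is given by $\|v\|_p^2=\int|\nu_v|^2\dd\mu_p$. We write $\Bis$ for the holomorphic bisectional curvature of this K\"ahler metric.

\begin{introtheorem}\label{thm:A}
For $p\in\tB$ and $v,w\in T_pB$,
\[
 \Bis(v,w)\geq\lambda\int_M|\nu_v|^2|\nu_w|^2\,\dd\mu_p\geq0.
\]
The whole space $(B,\Win,\mathcal H^{2N})$ is a noncollapsed $\RCD(\lambda,2N)$ space, and its Hausdorff measure $\mathcal H^{2N}$ is the Weil--Petersson volume.
\end{introtheorem}

This is proved in Section~\ref{sec:curvature}. The curvature inequality is an application of Berndtsson's theorem on direct images \cite{B09,B11}. By the Bishop--Gromov inequality, every $p\in B$ now has a \emph{volume density}
\[
 \theta(p):=\lim_{r\to0}\frac{\mathcal H^{2N}(\{\Win(p,\cdot)<r\})}{\pi^Nr^{2N}/N!}\in(0,1].
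\]
To compute it we consider, for $0<c\leq1$, the linear subspaces
\[
 V_c(p):=\Big\{q\in V:\int_M|q/p|^{2c}\,\dd\!\vol<\infty\Big\}.
\]
As $c$ grows they decrease from $V$ to $\C p$. The \emph{integrability exponents} $0<c_1(p)\leq\dots\leq c_N(p)\leq1$ are the values at which the dimension drops, with multiplicity:
\[
 \dim V/V_c(p)=\#\{i:c_i(p)\leq c\}.
\]
They are rational and do not depend on $\omega$. Since $L$ is globally generated, $c_1(p)$ is the supremum of those $c$ for which $|p|^{-2c}$ is locally integrable. This is the \emph{log canonical threshold} $\lct(p)$ of the pair $(M,Z(p))$. The divisor is called \emph{log canonical} if $\lct(p)=1$.

\begin{introtheorem}\label{thm:B}
For every $p\in B$,
\[
 \theta(p)=c_1(p)\,c_2(p)\cdots c_N(p).
\]
In particular, the tangent cones of $(B,\Win)$ at $p$ are Euclidean if and only if $Z(p)$ is log canonical.
\end{introtheorem}

\begin{introexample}
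A root of multiplicity $m$ of a polynomial on $\CP^1$ contributes the exponents $1,\frac12,\dots,\frac1m$. So $\theta=1/\prod_a m_a!$, as expected for a symmetric product. At the multiple hyperplane $x_0^d=0$ in $\CP^n$, the exponent $1/l$ comes from the forms $x_0^{d-l}f(x_1,\dots,x_n)$, and
\[
 \theta=\prod_{l=1}^d l^{-\binom{n+l-1}{l}}.
\]
A nodal plane curve has density $1$. A plane curve whose only singularity is an ordinary cusp has density $5/6$.
\end{introexample}

Colding and Naber \cite{CN} and Deng \cite{Deng} showed that, under a lower Ricci bound, small balls change continuously along the interior of a geodesic. Theorem~\ref{thm:B} turns this into the following algebraic statement, which is our main result.

\begin{introtheorem}\label{thm:C}
Let $(p_t)_{t\in[0,1]}$ be any geodesic of $(B,\Win)$. Each exponent $c_i(p_t)$ is constant for $0<t<1$, and is there at least $\max\{c_i(p_0),c_i(p_1)\}$. In particular,
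\[
 \lct(p_t)\geq\max\{\lct(p_0),\lct(p_1)\}\qquad(0<t<1).
\]
\end{introtheorem}

Theorems~\ref{thm:B} and~\ref{thm:C} are proved in Section~\ref{sec:density}. As a consequence, an optimal deformation starting from a smooth hypersurface remains log canonical before its final time, whatever the target is. The intermediate hypersurfaces are then reduced and have multiplicity at most $n$ at every point, independently of the degree. For $n=1$ this is the absence of collisions.

Nodes are log canonical, so volume densities cannot decide whether a geodesic avoids the discriminant. The answer depends on the dimension.

\begin{introtheorem}\label{thm:D}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item Suppose that $n\leq2$ and $\lambda>0$. If one endpoint of a geodesic of $(B,\Win)$ lies in $\tB$, then so does its interior.
\item Let $M=\CP^n$ with the Fubini--Study metric and $L=\mathcal O(d)$, where $n\geq3$ and $d\geq2$. Some geodesic with both endpoints in $\tB$ contains a singular hypersurface.
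\end{enumerate}
Hence the smooth hypersurfaces of degree $d\geq2$ in $\CP^n$ form a geodesically convex set if and only if $n\leq2$.
\end{introtheorem}

This is proved in Section~\ref{sec:smooth}. In particular, any two smooth plane curves of the same degree are joined by a minimizing Weil--Petersson geodesic of smooth curves.

\medskip
\noindent\textbf{Earlier work.}
Weil--Petersson metrics on spaces of submanifolds, and their curvature, were studied in \cite{BS,AS}. For curves on a Ricci-flat K3 surface one obtains a special K\"ahler metric, whose Ricci curvature on the good locus is known to be nonnegative \cite{Freed}. Compactness of $(B,\Win)$ and its identification with the Weil--Petersson completion are due to Yang \cite{Yang} when $\omega$ is induced by a Fubini--Study metric. We give proofs for general $\omega$, since we need a finer description of small balls in any case. The passage from a singular K\"ahler metric to an RCD space uses a known smoothing procedure, developed in general by Guo, Song and Sturm \cite{GSS}. The last sentence of Theorem~\ref{thm:B} should be compared with the theorem of Liu and Sz\'ekelyhidi \cite{LS1}, which detects the regular points of polarized K\"ahler limit spaces by Lelong numbers of the Ricci current. Theorem~\ref{thm:D}(i) is an analogue of Wolpert's convexity theorem for Teichm\"uller space \cite{Wolpert}. Datar \cite{Datar} derived convexity for conical K\"ahler--Einstein metrics from \cite{CN}. There the density is less than one along the divisor, whereas here it equals one at nodal curves.

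\medskip
\noindent\textbf{Plan of the paper.}
Section~\ref{sec:prelim} collects background and proves that the exponents are semicontinuous. In Section~\ref{sec:balls} we show that the squared distance from $p$ to $p+q$ is comparable to the volume of $\{|q|>|p|\}$, so that small balls are comparable to ellipsoids. Section~\ref{sec:curvature} treats curvature. In Section~\ref{sec:density} we find the rates at which these ellipsoids shrink, and compute the density by comparing Monge--Amp\`ere masses. Section~\ref{sec:smooth} studies geodesics near nodal divisors.

\section{Preliminaries}\label{sec:prelim}

The letter $C$ denotes a positive constant that may change from line to line, and $a\asymp b$ means $C^{-1}b\leq a\leq Cb$. We put $\dd\dd^c=\frac i\pi\partial\bar\partial$, and $\Delta$ is the Riemannian Laplacian.

\subsection{The Weil--Petersson form of a linear system}

By Bertini's theorem, $\tB$ is Zariski open and dense. Since $H^1(M,\mathcal O_M)=0$, the map $v\mapsto\nu_v$ is an isomorphism
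\begin{equation}\label{eq:tangent}
 T_pB\simeq V/\C p\simeq H^0(Z(p),N_{Z(p)/M})\qquad(p\in\tB),
\end{equation}
and $|\nu_q|=|q|/|Dp|$ for $q\in V$. We often work in an \emph{affine chart} $p_0+V'$, where $V'$ is a complement of $\C p_0$ in $V$.

Let $V_B$ be the common volume of the divisors, and let $\pi,j$ be the projections of $\mathcal X=\{(p,x):p(x)=0\}$ to $B$ and $M$. On $\tB$, the Weil--Petersson form is $\Omega=V_B^{-1}\pi_*j^*(\omega^n/n!)$. Its length distance is denoted by $\sd$, and the $2$-Wasserstein distance by $\W$. Smooth curves in $\tB$ have the same Weil--Petersson and Wasserstein lengths \cite[Theorem~B]{CCL}. By the Poincar\'e--Lelong formula, in an affine chart
\begin{equation}\label{eq:potential}
 \Omega=\ddb\Phi,\qquad \Phi(p):=\frac1{\pi V_B}\int_M\log|p|\,\frac{\omega^n}{n!},
\end{equation}
for any fixed Hermitian metric on $L$. The function $\Phi$ is continuous and plurisubharmonic on the whole chart. Thus $\Omega$ extends to $B$ as a closed positive current with continuous potentials; see also \cite{AS}. We let $\omega_0$ be a Fubini--Study form on $B$ in the class of $\Omega$.

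\subsection{Lower Ricci bounds}

We use the standard estimates on manifolds with $\Ric\geq0$: volume and Laplacian comparison, the Cheng--Yau gradient estimate, the mean value inequality and the segment inequality. We also need the following results. A \emph{limit space} means a noncollapsed Gromov--Hausdorff limit of closed $m$-manifolds with $\Ric\geq0$.

\begin{enumerate}[label=(R\arabic*)]
\item\label{R1} \emph{Volume convergence} \cite{CC97,DPG}. A limit space with the measure $\mathcal H^m$ is $\RCD(0,m)$, and the Riemannian volumes converge to $\mathcal H^m$. The volume of a unit ball in such a space depends continuously on the ball, for the Gromov--Hausdorff distance. A point has density one exactly when its tangent cones are Euclidean.

\item\label{R2} \emph{Geodesics} \cite{CN,Deng}. In an $\RCD(0,m)$ space geodesics do not branch. If $\gamma:[0,1]\to X$ is a geodesic and $I\subset(0,1)$ is compact, there are $C,\alpha,r_0>0$ such that, for $s,t\in I$ and $r<r_0$, the balls of radius $r$ about $\gamma(s)$ and $\gamma(t)$ have pointed Gromov--Hausdorff distance at most $Cr|s-t|^\alpha$.

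\item\label{R3} \emph{Almost cones} \cite{CC96}; see also \cite[\S3]{LS2}. Let $(X_k,g_k,x_k)$ be closed pointed $m$-manifolds with $\Ric\geq0$, and let $\delta_k$ be the distance from $x_k$. Suppose that $s^{-m}\vol\{\delta_k<s\}$ tends to the same positive limit for every $s>0$. Then, for each $R$, there are smooth functions $b_k$ on $\{\delta_k<R\}$ with
\[
 \Delta b_k=m,\qquad \sup|b_k-\delta_k^2/2|\to0,\qquad \int|\Hess b_k-g_k|^2\to0.
\]

\item\label{R4} \emph{Almost smooth spaces} \cite[Corollary~3.10]{Honda}. Let $(X,\mathcal H^m)$ be a compact $\RCD(0,m)$ space with an open subset $X'$ of full measure that is locally isometric to a Riemannian manifold with $\Ric\geq\lambda$. Suppose there are $\eta_k\in C_c^\infty(X';[0,1])$, eventually equal to one on each compact subset of $X'$, with $\sup_k\int|\Delta\eta_k|<\infty$. Then $X$ is $\RCD(\lambda,m)$. (The other hypotheses of the cited result are the Sobolev-to-Lipschitz property, compactness of $W^{1,2}\subset L^2$ and Lipschitz regularity of eigenfunctions. They hold in every compact $\RCD(0,m)$ space.)
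\end{enumerate}

\subsection{Integrability exponents}

Let $q\in V\setminus\C p$, and let $M'\to M$ be a log resolution of $Z(p)+Z(q)$. The function $|q/p|^{2c}$ is integrable exactly when
\[
 c\,(\ord_Ep-\ord_Eq)<1+\ord_EK_{M'/M}
\]
for all prime divisors $E\subset M'$. Thus $q\in V_c(p)$ if and only if $c<c(p,q)$, for a rational number $c(p,q)>0$. The nonconstant meromorphic function $q/p$ has a pole along a divisor of $M$, so $c(p,q)\leq1$.

\begin{lemma}\label{lem:lsc}
Each function $c_i:B\to(0,1]$ takes finitely many values and is lower semicontinuous.
\end{lemma}

\begin{proof}
By generic smoothness, a log resolution of an irreducible algebraic family of pairs $(p,q)$ restricts to log resolutions with constant numerical data over a dense Zariski open set. By Noetherian induction, $c(p,q)$ is a constructible function. Hence so are $\dim V_c(p)$ and $c_i(p)$.

It remains to show that $\dim V_c(p)$ is lower semicontinuous for $0<c<1$. By constructibility, it suffices to prove that along a holomorphic arc $(p_t)_{|t|<1}$ one has $\dim V_c(p_t)\geq\dim V_c(p_0)$ for almost every small $t$. This follows by applying the next assertion to a basis of $V_c(p_0)$: every nonzero $q\in V_c(p_0)$ extends to a holomorphic family $Q=(Q_t)$ in $V$, with $Q_0=q$, such that $|Q_t/p_t|^{2c}$ is integrable on $\{|t|<1\}\times M$.

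This is the $L^{2c}$ extension theorem of Berndtsson and P\u{a}un \cite{BP}, whose argument we recall. Fix a basis $(e_i)$ of $V$ and put
\[
 P_\eps:=|p_t|^2+\eps\sum|e_i|^2,\qquad
 I(Q):=\int_{|t|<1}\int_M|Q|^{2c}P_\eps^{-c},\qquad
 I_0:=\int_M|q/p_0|^{2c}.
\]
Let $Q$ be an extension with $I(Q)<\infty$, for example the constant one. The weight $|Q|^{2c-2}P_\eps^{-c}$ and the volume form of $\omega$ define a singular metric on $L\otimes K_M^{-1}$. Its curvature is nonnegative because $\Ric_g\geq0$. The Ohsawa--Takegoshi theorem \cite[Theorem~2.1]{Paun} then gives an extension $Q'$ with
\[
 \int_{|t|<1}\int_M|Q'|^2|Q|^{2c-2}P_\eps^{-c}\leq C_0I_0,
\]
where $C_0$ is universal. H\"older's inequality yields $I(Q')\leq(C_0I_0)^cI(Q)^{1-c}$. So the infimum of $I$ over all extensions is at most $C_0I_0$. We conclude by letting $\eps\to0$, using Montel's theorem and Fatou's lemma.
\end{proof}

\section{The shape of Wasserstein balls}\label{sec:balls}

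This section uses no curvature assumption.

\subsection{The volume swept by a disc}

Fix $p_0\in B$, an affine chart $p_0+V'$, and a Euclidean norm $|\cdot|_0$ on $V'$. For $p$ in the chart and $q\in V'$, set
\[
 m(p,q):=\vol_0\{x\in M:|q(x)|>|p(x)|\}.
\]
Here $\vol_0$ is the volume induced by a real algebraic embedding of $M$ in a Euclidean space; it is comparable to the volume of $g$. The set $\{|q|=|p|\}$ is null, so $m$ is continuous. Moreover $m(p,q)>0$ for $q\neq0$, since $q/p$ is then unbounded. If the line $p+\C q$ meets $\tB$, the coarea formula for the meromorphic function $-p/q$ gives
\begin{equation}\label{eq:area}
 \int_{|t|<1}\|q\|_{p+tq}^2\,\dd A(t)=\frac{\vol_g\{|q|>|p|\}}{V_B}\asymp m(p,q).
\end{equation}
We first study how $m$ scales, starting with one variable.

\begin{lemma}\label{lem:onevariable}
Let $f$ be a rational function of degree at most $\kappa$ with $f(\infty)=0$, and let $a(f)$ be the area of $\{|f|>1\}\subset\C$. There is $C=C(\kappa)$ such that
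\[
 C^{-1}s^2a(f)\leq a(sf)\leq Cs^{2/\kappa}a(f)\qquad(0<s\leq1).
\]
\end{lemma}

\begin{proof}
Assume $f\neq0$. Let $\delta(z)$ be the distance from $z$ to the poles, and put $F(\rho):=\sup_{\delta\geq\rho}|f|$. We claim that
\begin{equation}\label{eq:F}
 C^{-1}(\rho'/\rho)\,F(\rho')\leq F(\rho)\leq C(\rho'/\rho)^\kappa F(\rho')\qquad(0<\rho\leq\rho').
\end{equation}
The first inequality is trivial if $\rho'\leq2\rho$. Otherwise it follows from Cauchy's formula on the boundary of $\{\delta<\rho\}$, which has length at most $2\pi\kappa\rho$. For the second, let $\delta(z)\geq\rho$. Some circle about $z$, of radius $R\in[\rho',(2\kappa+2)\rho']$, lies in $\{\delta\geq\rho'\}$. Apply the maximum principle to $f(\zeta)\prod(\zeta-z_l)$, where the $z_l$ are the poles inside this circle, with multiplicity. This gives $|f(z)|\leq(2R/\rho)^\kappa F(\rho')$.

Put $\rho_f:=\sup\{\delta(z):|f(z)|>1\}$. By \eqref{eq:F}, we have $C^{-1}s\rho_f\leq\rho_{sf}\leq Cs^{1/\kappa}\rho_f$. So it suffices to prove $a(f)\asymp\rho_f^2$. Clearly $a(f)\leq\pi\kappa\rho_f^2$. Conversely, choose $z$ with $|f(z)|>1$ and $\delta(z)>\rho_f/2$. By \eqref{eq:F}, $|f|\leq C$ on the disc of radius $\rho_f/4$ about $z$. Hence $|f|>1/2$ on a disc of radius $\rho_f/C$, and $a(2f)\geq\rho_f^2/C$. Apply this to $f/2$.
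\end{proof}

\begin{lemma}\label{lem:scaling}
There are $\eps_0,C>0$ and $\kappa\geq1$ such that, if $|p-p_0|_0,|q|_0\leq\eps_0$ and $0<s\leq1$, then
\begin{equation}\label{eq:scaling}
 C^{-1}s^2m(p,q)\leq m(p,sq)\leq Cs^{2/\kappa}m(p,q),
\end{equation}
and $C^{-1}|q|_0^2\leq m(p,q)\leq C|q|_0^{2/\kappa}$. If also $p\in\tB$, then
\begin{equation}\label{eq:lower}
 \|q\|_p^2\geq C^{-1}m(p,q).
\end{equation}
In particular, $\Omega\geq C^{-1}\omega_0$ on $\tB$.
\end{lemma}

\begin{proof}
Cover the support of $Z(p_0)$ by finitely many coordinate polydiscs $U\times D\subset\C^{n-1}\times\C$ such that $p_0$ has no zero on $\overline U\times(\overline{2D}\setminus\frac12D)$. For small $\eps_0$, these polydiscs cover $\{|q|>|p|\}$, and for each $u\in U$ the function $p(u,\cdot)$ has at most $\kappa$ zeros in $2D$, all lying in $\frac12D$.

Let $f_u$ be the sum of the principal parts of $(q/p)(u,\cdot)$ at these zeros. It depends linearly on $q$. On $\overline D$, the difference $q/p-f_u$ is the Cauchy integral of $q/p$ over $\partial(2D)$, so it is $O(|q|_0)$. Hence $f_u=O(|q|_0)$ on $\partial D$, and therefore outside $D$. For small $\eps_0$ we obtain
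\[
 \{|f_u|>2\}\subset\{z\in D:|q/p|(u,z)>1\}\subset\{|f_u|>1/2\}.
\]
By Lemma~\ref{lem:onevariable}, $m(p,q)$ is comparable to the sum over the polydiscs of $\int_Ua(f_u)\,\dd u$, and \eqref{eq:scaling} follows. The bounds in terms of $|q|_0$ follow because $m\asymp1$ on $\{|q|_0=\eps_0\}$.

At a good point, \eqref{eq:area} gives $\|q\|_p^2\asymp\limsup_{s\to0}s^{-2}m(p,sq)$, which proves \eqref{eq:lower}. The last assertion follows by compactness of $B$.
\end{proof}

\subsection{A ball--box theorem}

In this subsection $p$ is close to $p_0$ and $r$ is small, and constants do not depend on them. Put
\[
 S_r(p):=\{q\in V':|q|_0\leq\eps_0,\ m(p,q)\leq r^2\},
\]
and let $K_r(p)$ be its convex hull. It is the closed unit ball of a complex norm $|\cdot|_{p,r}$ on $V'$, and it lies in $\{|q|_0\leq Cr\}$.

\begin{lemma}\label{lem:bodies}
The following inclusions hold.
\begin{enumerate}[label=(\roman*)]
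\item $S_r(p)\subset K_r(p)\subset S_{Cr}(p)$.
\item $C^{-1}s^\kappa K_r(p)\subset K_{sr}(p)\subset CsK_r(p)$ for $0<s\leq1$.
\item If $q\in K_r(p)$, then $C^{-1}K_r(p)\subset K_r(p+q)\subset CK_r(p)$.
\end{enumerate}
\end{lemma}

\begin{proof}
A point $q\in K_r(p)$ is a convex combination of $2N+1$ points $q_l\in S_r(p)$. Wherever $|q|>|p|$, some $|q_l|$ exceeds $|p|$. This proves (i). Part (ii) follows from \eqref{eq:scaling}.

Wherever $|q'|>|p+q|$, we have $|p|<2\max\{|q|,|q'|\}$. Thus
\[
 m(p+q,q')\leq m(p,2q)+m(p,2q').
\]
For $q\in K_r(p)$ this gives $K_r(p)\subset K_{Cr}(p+q)$. In particular $-q\in K_{Cr}(p+q)$, so the same argument applies with $p$ and $p+q$ exchanged. Together with (ii), this proves (iii).
\end{proof}

\begin{theorem}\label{thm:ballbox}
The distance $\sd$ extends continuously to a distance on $B$, which makes $B$ the completion of $\tB$. For $p$ near $p_0$ and small $q$ and $r$,
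\[
 \sd(p,p+q)^2\asymp m(p,q),\qquad
 \{\sd(p,\cdot)<r/C\}\subset p+K_r(p)\subset\{\sd(p,\cdot)<Cr\}.
\]
\end{theorem}

\begin{proof}
\emph{Step 1: the upper bound.}
Write $K=K_r(p)$, and let $\sigma_r$ be the uniform probability measure on $p+K$. For $q\in2K$, formula \eqref{eq:area} and Lemma~\ref{lem:bodies} give
\[
 \int_{p+K}\|q\|_x^2\,\dd x
 \leq\frac1\pi\int_{p+3K}\int_{|t|<1}\|q\|^2_{x+tq}\,\dd A(t)\,\dd x
 \leq Cr^2|K|.
\]
For almost all $x,y\in p+K$, the segment $[x,y]$ lies in $\tB$, because the discriminant has real codimension at least two. For fixed $s$, the map $(x,y)\mapsto(x+s(y-x),y-x)$ preserves Lebesgue measure. Averaging the lengths of the segments, we find
\[
 \iint\sd\,\dd\sigma_r\,\dd\sigma_r\leq Cr.
\]
By Lemma~\ref{lem:bodies}(ii), $\sigma_{r/2}\leq C\sigma_r$, so also $\iint\sd\,\dd\sigma_r\,\dd\sigma_{r/2}\leq Cr$. If $p\in\tB$, summing over dyadic scales gives
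\begin{equation}\label{eq:mean}
 \int\sd(p,\cdot)\,\dd\sigma_r\leq Cr.
\end{equation}

Now let $p$ and $p'=p+q$ be good, and put $r=m(p,q)^{1/2}$. By Lemma~\ref{lem:bodies}, the set $p'+K_r(p')$ lies in $p+K_{Cr}(p)$ and has comparable volume. By \eqref{eq:mean}, both $\sd(p,\cdot)$ and $\sd(p',\cdot)$ have average at most $Cr$ on it. Hence
\[
 \sd(p,p+q)\leq Cm(p,q)^{1/2}\leq C|q|_0^{1/\kappa}.
\]
So $\sd$ extends continuously to $B\times B$, and the bound persists. The extension separates points because $\Omega\geq C^{-1}\omega_0$.

\emph{Step 2: the lower bound.}
Let $p'\in p+K_r(p)$ be good. If $|q|_{p,r}$ equals a suitable large constant, then $q\notin K_r(p')$ by Lemma~\ref{lem:bodies}(iii). So $m(p',q)>r^2$, and $\|q\|_{p'}\geq r/C$ by \eqref{eq:lower}. By homogeneity,
\[
 \|q\|_{p'}\geq C^{-1}r\,|q|_{p,r}\qquad(q\in V').
\]
Thus a path in $\tB$ that starts in $p+\frac12K_r(p)$ and leaves $p+K_r(p)$ has length at least $r/C$. This gives the first inclusion and, by Lemma~\ref{lem:bodies}(i), the lower bound for $\sd(p,p+q)$.
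\end{proof}

\subsection{The inner distance and the completion}

For Fubini--Study metrics the next statement is due to Yang \cite{Yang}, who also argues by stratification.

\begin{proposition}\label{prop:inner}
On $B$ one has $\sd=\Win$.
\end{proposition}

\begin{proof}
The inequality $\W(\mu_p,\mu_{p'})\leq\sd(p,p')$ holds on $\tB$, hence on $B$ by continuity. As $\sd$ is a length distance, $\Win\leq\sd$.

\emph{Step 1: one stratum.}
We claim that every irreducible subvariety $S\subset B$ has a dense Zariski open subset $S'$ such that
\begin{equation}\label{eq:stratum}
 \limsup_{S'\ni s'\to s}\frac{\sd(s,s')}{\W(\mu_s,\mu_{s'})}\leq1\qquad(s\in S').
\end{equation}
We may suppose that $S$ is smooth and lies in an affine chart. Choose $q\in V'$ such that $s+\tau q$ is good for general $(s,\tau)\in S\times\C$. Let $Y$ be a resolution of
\[
 \{(s,\tau,x)\in S\times\C\times M:s(x)+\tau q(x)=0\}
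\]
on which $\{\tau=0\}$ has simple normal crossings, and which is an isomorphism over the good parameters with $\tau\neq0$. We again write $j:Y\to M$ for the projection. Using generic smoothness, choose $S'$ such that:
\begin{itemize}
\item $s+\tau q$ is good for all $(s,\tau)$ near $S'\times\{0\}$ with $\tau\neq0$;
\item all strata of $\{\tau=0\}\subset Y$ are submersive over $S'$;
\item the reduced hypersurface $\{(s,x):s(x)=0\}$ is smooth over $S'$ on a dense Zariski open subset of each fiber.
\end{itemize}
By the third property, each $v\in T_sS'$ has a normal field $\nu_v$, defined $\mu_s$-almost everywhere. By the second, near the fiber over a point of $S'\times\{0\}$, the map $Y\to S\times\C$ has local models $(s,y)\mapsto(s,y^a)$ with $y^a$ a monomial. So the fibers $Y_{s,\tau}$, with multiplicities, form a continuous family of currents, and $j_*Y_{s,\tau}=Z(s+\tau q)$. A partition of unity lifts any constant coordinate field $v$ on $S'$ to a smooth field $\xi$ on $Y$, tangent to the strata, with $\dd\tau(\xi)=0$.

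For $\tau\neq0$ and $f\in C^\infty(M)$, the definition of $\Omega$ and Cartan's formula give
\[
 \|v\|_{s+\tau q}^2=\frac1{V_B}\int_{Y_{s,\tau}}\iota_{J\xi}\iota_\xi\, j^*\frac{\omega^n}{n!},\qquad
 \partial_v\!\int f\,\dd\mu_{s+\tau q}=\frac1{V_B}\int_{Y_{s,\tau}}\iota_\xi\, j^*\frac{\dd f\wedge\omega^{n-1}}{(n-1)!}.
\]
Both right-hand sides are continuous up to $\tau=0$. There, components of $Y_{s,0}$ contracted by $j$ do not contribute. On the other components, only the normal part of $\dd j(\xi)$ contributes, and it equals $\nu_v$. The two limits are therefore $\int|\nu_v|^2\dd\mu_s$ and $\int\langle\nabla f,\nu_v\rangle\dd\mu_s$. The first is positive for $v\ne0$, since $\Omega\geq C^{-1}\omega_0$.

Let $s'=s+hv+o(h)$ in coordinates, with $h\downarrow0$. Integrating along the segment and letting $\tau\to0$, we get
\[
 \sd(s,s')\leq h\|\nu_v\|_{L^2(\mu_s)}+o(h),\qquad
 \int f\,\dd(\mu_{s'}-\mu_s)=h\int\langle\nabla f,\nu_v\rangle\,\dd\mu_s+o(h).
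\]
Taylor's formula, integrated against an optimal coupling, gives
\[
 \int f\,\dd(\mu_{s'}-\mu_s)\leq\|\nabla f\|_{L^2(\mu_s)}\W(\mu_s,\mu_{s'})+O(h^2).
\]
A smooth normal field with compact support in the regular part of the support of $Z(s)$ is the restriction of a gradient. So $\nabla f$ can be taken arbitrarily close to $\nu_v$ in $L^2(\mu_s)$. Hence $\W(\mu_s,\mu_{s'})\geq h\|\nu_v\|_{L^2(\mu_s)}-o(h)$, which proves \eqref{eq:stratum}.

\emph{Step 2: arbitrary paths.}
By Noetherian induction, $B$ is a finite disjoint union of sets $S'$ satisfying \eqref{eq:stratum}. Let $(p_t)_{t\in[0,\ell]}$ be a path that is $1$-Lipschitz for $\W$. It is continuous in $B$, since $p\mapsto\mu_p$ is a topological embedding \cite{CCL}. So $F(t):=\sd(p_0,p_t)$ is continuous. The restriction of $F$ to each set $E=\{t:p_t\in S'\}$ has pointwise Lipschitz constant at most one, hence $\mathcal L^1(F(E))\leq\mathcal L^1(E)$. Summing over the strata gives $F(\ell)\leq\mathcal L^1(F([0,\ell]))\leq\ell$. Thus $\sd\leq\Win$.
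\end{proof}

\section{Curvature of the space of divisors}\label{sec:curvature}

\subsection{The good locus}

Let $\pi:\mathcal X\to U$ be a proper holomorphic submersion with $\mathcal X$ K\"ahler, and let $F$ be a Hermitian line bundle on $\mathcal X$ with curvature form $\rho\geq0$. Berndtsson \cite[Theorem~1.2]{B09} proved that the $L^2$ metric on $E=\pi_*(K_{\mathcal X/U}\otimes F)$ is Nakano semipositive. If $\rho$ is positive on the fibers, his curvature formula \cite[Theorem~1.2]{B11} gives
\begin{equation}\label{eq:berndtsson}
 \langle iR^E(v,Jv)u,u\rangle\geq\int_{\pi^{-1}(p)}\Big(\min_{\dd\pi(\xi)=v}\rho(\xi,J\xi)\Big)|u|^2
 \qquad(v\in T_pU,\ u\in E_p),
\end{equation}
where $|u|^2$ is regarded as a measure on the fiber.

\begin{proposition}\label{prop:curvature}
On $\tB$ one has $\Bis(v,w)\geq\lambda\int|\nu_v|^2|\nu_w|^2\dd\mu_p$ and $\Ric(\Omega)\geq\lambda\Omega$.
\end{proposition}

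\begin{proof}
Take the universal divisor over $\tB$ and $F=j^*K_M^{-1}$, so that $\rho$ is the pullback of the Ricci form of $\omega$. The adjunction isomorphism $N_{Z/M}\simeq K_Z\otimes K_M^{-1}$ sends $\nu$ to $u=\iota_\nu\sigma|_Z\otimes\sigma^{-1}$, for any local holomorphic volume form $\sigma$ on $M$. Up to a fixed constant factor, $|u|^2=|\nu|^2\mu_p$. By \eqref{eq:tangent}, the Hermitian holomorphic bundles $T\tB$ and $E$ are therefore isomorphic.

For $\lambda=0$ the first inequality is now semipositivity. For $\lambda>0$ it follows from \eqref{eq:berndtsson}, because $\dd j(\xi)$ has normal part $\nu_v$, so that $\rho(\xi,J\xi)\geq\lambda|\nu_v|^2$. Finally, for a unit vector $v$, we have $\Ric(v,v)\geq\Bis(v,v)\geq\lambda\int|\nu_v|^4\dd\mu_p\geq\lambda$.
\end{proof}

The proof also shows that the measure $|\nu_v|^2\vol_Z$ depends on $\omega$ only through its volume form, and does so linearly. We will use this in Lemma~\ref{lem:secondform}.

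\subsection{Smoothing across the discriminant}

The next argument is standard once Proposition~\ref{prop:curvature} is known; compare \cite{GSS}.

\begin{proposition}\label{prop:smoothing}
There are smooth K\"ahler forms $\Omega_l$ on $B$, with $\Ric(\Omega_l)\geq0$, such that $\Omega_l\to\Omega$ in $C^\infty_{\mathrm{loc}}(\tB)$, the volume forms converge in $L^1(B)$, and the distances $\sd_l$ converge uniformly to $\sd$.
\end{proposition}

\begin{proof}
\emph{Step 1: construction.}
Write $\Omega^N=e^{-\psi}\omega_0^N$ on $\tB$. Then $\Ric(\omega_0)+\ddb\psi\geq0$, and $\psi$ is bounded above by Lemma~\ref{lem:scaling}. So $\psi$ extends to a $\Ric(\omega_0)$-plurisubharmonic function on $B$. As $\Omega$ has bounded potentials, its Monge--Amp\`ere measure does not charge the discriminant, and $\int e^{-\psi}\omega_0^N=\int\omega_0^N$. By the openness theorem \cite{B13}, $e^{-\psi}\in L^{1+\eps}$ for some $\eps>0$.

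Convolve $\psi$ with an approximate identity on the group $U(N+1)$, and add constants tending to zero to restore the total mass. This gives smooth $\Ric(\omega_0)$-plurisubharmonic functions $\psi_l\to\psi$ in $C^\infty_{\mathrm{loc}}(\tB)$. By Jensen's inequality, $e^{-\psi_l}$ is bounded in $L^{1+\eps}$, so it converges in $L^1$. Yau's theorem provides K\"ahler forms $\Omega_l=\omega_0+\ddb\varphi_l$ with $\sup\varphi_l=0$ and $\Omega_l^N=e^{-\psi_l}\omega_0^N$. They satisfy $\Ric(\Omega_l)\geq0$.

By Ko\l odziej's stability theorem \cite{K05}, the $\varphi_l$ converge uniformly to the potential of $\Omega$. The Chern--Lu inequality, and the maximum principle for $\log\tr_{\Omega_l}\omega_0-A\varphi_l$ with $A$ large, give $\Omega_l\geq C^{-1}\omega_0$. The equation then bounds $\Omega_l$ from above on compact subsets of $\tB$, and the Evans--Krylov estimates give smooth convergence there. The $L^{1+\eps}$ bound also makes the $\varphi_l$ uniformly H\"older \cite{K08}. Hence the $\sd_l$ are uniformly H\"older on $B\times B$ \cite[Theorem~4.1]{Li}.

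\emph{Step 2: cutoff functions.}
Let $u=\log\sum|P_a|^2\leq0$, where the $P_a$ are equations of equal degree for $B\setminus\tB$, measured in the Fubini--Study metric. Then $\ddb u\geq-C\omega_0$. For $u_k=\max\{u,-2k\}$, integration by parts gives
\[
 \int i\partial u_k\wedge\bar\partial u_k\wedge\Omega^{N-1}
 \leq2k\int(C\omega_0+\ddb u_k)\wedge\Omega^{N-1}\leq Ck.
\]
Similarly $\int_{\tB}|\Delta u|\,\Omega^N<\infty$. Let $\chi:\R\to[0,1]$ be smooth, zero on $(-\infty,-2]$ and one on $[-1,\infty)$. Then $\eta_k:=\chi(u/k)\in C_c^\infty(\tB)$ satisfies
\begin{equation}\label{eq:cutoff}
 \int_{\tB}\big(|\nabla\eta_k|^2+|\Delta\eta_k|\big)\,\Omega^N\leq C/k.
\end{equation}

\emph{Step 3: distances.}
Smooth convergence gives $\limsup\sd_l\leq\sd$ on $\tB\times\tB$. For the converse, let $U,U'\Subset\tB$ be small balls. By the segment inequality \cite{CC96}, the average of $\int_\gamma|\nabla\eta_k|$ over the $\Omega_l$-geodesics $\gamma$ from $U$ to $U'$ is at most $C(U,U')\int|\nabla\eta_k|\,\Omega_l^N$. Fix $k$ large. By \eqref{eq:cutoff}, this bound is less than $1/2$ for all large $l$, and $\eta_k=1$ on $U$. So one of these geodesics stays in the fixed compact set $\{\eta_k\geq1/2\}\subset\tB$. Its $\Omega_l$-length is at least $\sd(U,U')-o(1)$. Shrinking $U$ and $U'$ and using equicontinuity, we conclude that $\sd_l\to\sd$ uniformly.
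\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
By Propositions~\ref{prop:inner} and~\ref{prop:smoothing}, $(B,\Win)$ is a limit space. By \ref{R1}, it is $\RCD(0,2N)$ with $\mathcal H^{2N}=\Omega^N/N!$. Proposition~\ref{prop:curvature}, \eqref{eq:cutoff} and \ref{R4} give the remaining assertions.
\end{proof}

\section{Volume densities and singularities along geodesics}\label{sec:density}

Fix $p\in B$, take it as the center of the affine chart, and write $K_r=K_r(p)$. We will construct two plurisubharmonic approximations of $\log\sd(p,\cdot)$. The first comes from the shape of $K_r$ and has Monge--Amp\`ere mass $\prod c_i(p)$. The second comes from the curvature bound and has mass close to $\theta(p)$.

\subsection{The rates at which balls shrink}

By John's theorem, there are complex linear isomorphisms $A_r:\C^N\to V'$ such that
\[
 A_r(\mathbb B)\subset K_r\subset\sqrt{2N}\,A_r(\mathbb B),
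\]
where $\mathbb B$ is the closed unit ball.

\begin{lemma}\label{lem:rates}
The maps $A_r$ can be chosen so that $A_r^{-1}A_{r/2}$ converges, as $r\to0$, to a matrix $T$ whose eigenvalues have moduli $2^{-1/c_1(p)},\dots,2^{-1/c_N(p)}$.
\end{lemma}

\begin{proof}
The volumes of the members of a bounded semialgebraic family are polynomials in subanalytic functions of the parameters and their logarithms \cite{CLR}. Hence $m(p,\cdot)$, and so the family $K_r$, is definable in the o-minimal structure $\R_{\mathrm{an},\exp}$. By definable choice we may take $r\mapsto A_r$ definable; see \cite{DM}. The matrices $T_r=A_r^{-1}A_{r/2}$ and their inverses are bounded, by Lemma~\ref{lem:bodies}(ii). Bounded definable functions of one variable have one-sided limits. So $T_r\to T$ with $T$ invertible.

Let $q\in V'\setminus\{0\}$. The number $m(p,sq)$ is the volume of $\{|q/p|>1/s\}$. Thus $c(p,q)$ is the supremum of those $c$ for which $m(p,sq)=O(s^{2c})$ as $s\to0$. By Lemma~\ref{lem:bodies}(i), this condition is equivalent to $|q|_{p,r}=O(r^{-1/c})$. The vectors $x_k=A_{2^{-k}}^{-1}q$ therefore satisfy
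\[
 x_{k+1}=T_{2^{-k}}^{-1}x_k,\qquad \limsup_{k\to\infty}|x_k|^{1/k}=2^{1/c(p,q)}.
\]
We now use Perron's theorem \cite{Perron}. Suppose invertible matrices $S_k$ converge to an invertible matrix $S$, and $\rho>0$ is not the modulus of an eigenvalue of $S$. Then the solutions of $x_{k+1}=S_kx_k$ with $\limsup|x_k|^{1/k}<\rho$ form a space whose dimension is the number of eigenvalues of $S$ of modulus less than $\rho$. For $\rho=2^{1/c}$, our solution space consists of $0$ and the $q\in V'$ with $c(p,q)>c$. Its dimension is $\#\{i:c_i(p)>c\}$, which proves the lemma.
\end{proof}

\subsection{Almost conical potentials}

Choose $r_k\to0$. Then choose indices $l_k$ so large that
\[
 \sup|\sd_{l_k}-\sd|=o(r_k),\qquad \|\Omega_{l_k}^N-\Omega^N\|_{L^1}=o(r_k^{2N}).
\]
Put $\widehat\Omega_k:=r_k^{-2}\Omega_{l_k}$. Let $g_k$ be its Riemannian metric, and $\delta_k$ the distance from $p$ in this metric. For every $s>0$,
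\begin{equation}\label{eq:volumes}
 \vol_{g_k}\{\delta_k<s\}\longrightarrow\theta(p)\,\pi^Ns^{2N}/N!.
\end{equation}
We use the coordinates $\zeta\mapsto p+A_{r_k}\zeta$. By Theorem~\ref{thm:ballbox} and Lemma~\ref{lem:bodies}, for large $k$ each ball $\{\delta_k<s\}$ contains, and is contained in, Euclidean balls about $\zeta=0$ whose radii do not depend on $k$. Conversely, each Euclidean ball lies in some $\{\delta_k<s\}$. The same results give
\begin{equation}\label{eq:equi}
 \operatorname{dist}_{g_k}(\zeta,\zeta')\leq C_R|\zeta-\zeta'|^{1/\kappa}+o(1)\qquad(|\zeta|,|\zeta'|\leq R).
\end{equation}

\begin{lemma}\label{lem:green}
For large $k$ there are smooth plurisubharmonic functions $u_k$ on $\{\delta_k<2\}$ such that $\sup|e^{u_k}-\delta_k|\to0$ and, for every $0<s\leq1$,
\[
 \int_{\{u_k<\log s\}}(\dd\dd^cu_k)^N\longrightarrow\theta(p).
\]
\end{lemma}

\begin{proof}
\emph{Step 1: a potential close to $\delta_k^2/2$.}
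Potentials of this kind also appear in \cite{LS1,LS2}; our global coordinates make the construction short. Choose $R$ with $\{\delta_k<32\}\subset\{|\zeta|<R\}$. By \eqref{eq:volumes}, the functions $b_k$ of \ref{R3} exist on $\{|\zeta|<3R\}$. The closed $(1,1)$-forms
\[
 \alpha_k:=\widehat\Omega_k-\ddb b_k
\]
have zero $g_k$-trace and tend to zero in $L^1(g_k)$.

The coordinates $\zeta_i$ are $g_k$-harmonic and uniformly bounded on metric balls. By the Cheng--Yau estimate, the Euclidean form satisfies $\omega_e\leq C\widehat\Omega_k$ on $\{|\zeta|<3R\}$. Therefore
\[
 |\alpha_k|_{e}\,\omega_e^N\leq C|\alpha_k|_{g_k}\,\widehat\Omega_k\wedge\omega_e^{N-1}\leq C|\alpha_k|_{g_k}\,\widehat\Omega_k^N,
\]
and $\alpha_k\to0$ in the Euclidean $L^1$ norm.

It follows that $\alpha_k=\ddb h_k$ on $\{|\zeta|<2R\}$, with $h_k$ smooth and $h_k\to0$ in $L^1$. Indeed, subtracting from $\alpha_k$ the complex Hessian of a Newtonian potential, small in $L^1$, we can make its Euclidean trace zero. A closed trace-free $(1,1)$-form has harmonic coefficients. So the remainder tends to zero smoothly on compact sets, and the usual $\partial\bar\partial$-lemma applies to it.

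Put $\psi_k:=b_k+h_k$, so that $\ddb\psi_k=\widehat\Omega_k$. These plurisubharmonic functions are bounded in $L^1$, hence bounded above on $\{|\zeta|<R\}$. Thus the $g_k$-harmonic functions $h_k$ satisfy $h_k<C$ there. Also $|h_k|\leq1$ somewhere in $\{\delta_k<1\}$. The Cheng--Yau estimate for $C-h_k$ now bounds $|\nabla h_k|$ on $\{\delta_k<16\}$. By \eqref{eq:equi}, the $L^1$ convergence of $h_k$ becomes uniform on $\{\delta_k<8\}$. So $\psi_k-\delta_k^2/2\to0$ uniformly on this ball.

\emph{Step 2: a sharp gradient bound.}
We argue as in the sharp gradient estimate of Cheeger and Naber \cite{ChN}. All norms and integrals refer to $g_k$. Since $\Delta\psi_k=2N$, Laplacian comparison shows that $\psi_k-\delta_k^2/2$ is subharmonic. By Caccioppoli's inequality, its gradient tends to zero in $L^2(\{\delta_k<4\})$. Hence $F_k:=|\nabla\psi_k|^2-2\psi_k$ tends to zero in $L^1$ on that ball. Bochner's formula gives
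\[
 \Delta F_k\geq2|\Hess\psi_k|^2-4N\geq0.
\]
By the mean value inequality, there are $\eps_k\to0$ with $F_k<\eps_k$ on $\{\delta_k<2\}$.

The function $\phi_k:=2\psi_k+\eps_k$ thus satisfies $|\nabla\phi_k|^2<4\phi_k$. In particular it is positive, and
\[
 i\partial\phi_k\wedge\bar\partial\phi_k\leq\tfrac12|\nabla\phi_k|^2\,\widehat\Omega_k\leq\phi_k\,\ddb\phi_k.
\]
So $u_k:=\frac12\log\phi_k$ is plurisubharmonic, and $e^{u_k}-\delta_k\to0$ uniformly.

\emph{Step 3: the mass.}
By Stokes' theorem, first for regular values and then by monotone convergence,
\[
 \int_{\{\phi_k<s^2\}}(\dd\dd^cu_k)^N
 =\frac1{(2s^2)^N}\int_{\{\phi_k<s^2\}}(\dd\dd^c\phi_k)^N
 =\frac{\vol_{g_k}\{\phi_k<s^2\}}{\pi^Ns^{2N}/N!}.
\]
This tends to $\theta(p)$ by \eqref{eq:volumes}.
\end{proof}

\subsection{The density formula}

The next argument is a finite-scale version of Demailly's comparison theorem for Lelong numbers \cite[Chapter~III]{Demailly}.

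\begin{proof}[Proof of Theorem~\ref{thm:B}]
Write $c_i=c_i(p)$ and fix $0<\eps<1/4$. Apply the spectral radius formula to the exterior powers of the matrix $T$ of Lemma~\ref{lem:rates}. It shows that the singular values $\sigma_i$ of $T^\ell$, in increasing order, satisfy
\[
 c_i\log\sigma_i=-a+o(a),\qquad a:=\ell\log2,\quad \ell\to\infty.
\]
After a unitary change of the coordinates $\zeta$, depending on $\ell$, we have $T^\ell(\mathbb B)=\{\sum|\zeta_i/\sigma_i|^2\leq1\}$. Consider
\[
 G(\zeta):=\max_i c_i\log|\zeta_i|.
\]
The measure $(\dd\dd^cG)^N$ is a point mass at the origin of weight $c_1\cdots c_N$; see \cite[Chapter~III]{Demailly}.

For fixed $\ell$ and large $k$, the sets $D:=\{u_k<0\}$ and $D':=\{u_k<-a\}$ satisfy $p\in D'\Subset D\Subset\{\delta_k<2\}$. On $\partial D$ we have $\sd(p,\cdot)\asymp r_k$, so $|\zeta|\asymp1$ by Theorem~\ref{thm:ballbox}. On $\partial D'$ we have $\sd(p,\cdot)\asymp2^{-\ell}r_k$. Since $A_{r_k}^{-1}A_{2^{-\ell}r_k}\to T^\ell$, the same theorem gives $\max_i|\zeta_i|/\sigma_i\asymp1$ there. The constants in these comparisons do not depend on $\ell$. We can therefore fix $\ell$ so large that, for all large $k$,
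\[
 |G|<\eps a\ \text{ on }\partial D,\qquad |G+a|<\eps a\ \text{ on }\partial D'.
\]

Put $G_-:=(1-3\eps)G-\eps a$. Then $G_-<u_k$ on $\partial D$ and $G_->u_k$ on $\partial D'$. The function equal to $G_-$ on $D'$ and to $\max\{G_-,u_k\}$ on $D\setminus D'$ is plurisubharmonic, and equals $u_k$ near $\partial D$. By Stokes' theorem it has the same Monge--Amp\`ere mass on $D$ as $u_k$. Hence
\[
 (1-3\eps)^Nc_1\cdots c_N\leq\int_D(\dd\dd^cu_k)^N.
\]
Likewise, $G_+:=(1+4\eps)G+2\eps a$ satisfies $G_+>u_k$ on $\partial D$ and $G_+<u_k$ on $\partial D'$. Gluing $u_k$ on $D'$ to $\max\{G_+,u_k\}$ on $D\setminus D'$ gives
\[
 \int_{D'}(\dd\dd^cu_k)^N\leq(1+4\eps)^Nc_1\cdots c_N.
\]
By Lemma~\ref{lem:green}, both integrals tend to $\theta(p)$ as $k\to\infty$. Letting $\eps\to0$ proves the formula. In particular, $\theta(p)=1$ if and only if $c_1(p)=1$, and the last assertion follows from \ref{R1}.
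\end{proof}

\subsection{Geodesics}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
We first recall why $\theta(p_t)$ is continuous on $(0,1)$. Let $t_k\to t\in(0,1)$. Choose $r_k\to0$ so that the volume ratio of the ball of radius $r_k$ about $p_{t_k}$ is $\theta(p_{t_k})+o(1)$. By \ref{R2}, the balls of radius $r_k$ about $p_{t_k}$ and $p_t$, rescaled to radius one, have Gromov--Hausdorff distance tending to zero. By Gromov compactness and \ref{R1}, the difference of their volumes tends to zero. So $\theta(p_{t_k})\to\theta(p_t)$.

By Theorem~\ref{thm:B} and Lemma~\ref{lem:lsc}, the product $\prod_ic_i(p_t)$ is continuous on $(0,1)$ and takes finitely many values. Hence it is constant. Lemma~\ref{lem:lsc} also gives $c_i(p_{t'})\geq c_i(p_t)$ for every $i$ and all $t'$ near $t$. As the product is constant, these are all equalities. So each $c_i(p_t)$ is locally constant on $(0,1)$, hence constant. Lower semicontinuity at $t=0$ and $t=1$ gives the comparison with the endpoints.
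\end{proof}

\section{The case of smooth divisors}\label{sec:smooth}

For $n=1$, log canonical divisors are smooth, and Theorem~\ref{thm:D}(i) follows from Theorem~\ref{thm:C}. We now assume $n\geq2$.

\subsection{The potential near a nodal divisor}

Suppose that the singularities of $Z(p_0)$ are ordinary double points $x_1,\dots,x_e$. By the Morse lemma with parameters, each $p$ near $p_0$ in an affine chart can be written near $x_a$ as
\[
 Q(z)+t_a(p),\qquad Q(z)=z_1^2+\dots+z_n^2.
\]
The function $t_a$ is holomorphic, with $\dd t_a(q)=q(x_a)$ at $p_0$, and the discriminant is locally $\{t_1\cdots t_e=0\}$. Put
\[
 E(t):=|t|^n\quad(n\text{ odd}),\qquad E(t):=-|t|^n\log|t|^2\quad(n\text{ even}).
\]
The next lemma is a simple case of the asymptotic expansion of fiber integrals \cite{Barlet}.

\begin{lemma}\label{lem:node}
Near $p_0$, the potential \eqref{eq:potential} has the form $\Phi=\Phi_0+\sum_a\beta_aE(t_a)$, where $\Phi_0$ and $\beta_a$ are smooth real functions and $\beta_a(p_0)\neq0$.
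\end{lemma}

\begin{proof}
Use a partition of unity on $M$. Away from the nodes, $p$ is either nonzero or part of a coordinate system, and the contribution to $\Phi$ is smooth. A node contributes $I(t_a(p),p)$, where
\[
 I(t,p)=\int_{\C^n}\log|Q(z)+t|\,\rho(z,p)\,\dd z.
\]
Here $\rho$ is smooth, compactly supported in $z$, and positive at $z=0$.

The Fourier transform in $t$ of $\Delta_tI$ is a constant multiple of $\int e^{i\operatorname{Re}(\tau Q)}\rho\,\dd z$. By stationary phase it has an asymptotic expansion
\[
 |\tau|^{-n}\sum_{k,l\geq0}a_{kl}(p)\,\tau^{-k}\bar\tau^{-l},\qquad a_{00}\neq0,
\]
which may be differentiated in $p$. Away from $\tau=0$, the Fourier transform of $E$ is a nonzero multiple of $|\tau|^{-n-2}$. So that of $\Delta_t(t^k\bar t^lE)$ is a nonzero multiple of $|\tau|^{-n}\tau^{-k}\bar\tau^{-l}$. By Borel's lemma, we can choose a smooth $\beta(t,p)$, compactly supported in $t$ and nonzero at $t=0$, such that the Fourier transform of $\Delta_t(I-\beta E)$ decreases rapidly, together with its $p$-derivatives. Then $I-\beta E$ is smooth.
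\end{proof}

\subsection{Curves on surfaces}

Near a nodal curve, the Ricci form dominates a complete metric of Poincar\'e type. The Ricci metric of Teichm\"uller space behaves in the same way, with the opposite sign \cite{LSY}.

\begin{lemma}\label{lem:poincare}
Let $n=2$ and $\lambda>0$, and put $y_a:=-\log|t_a|^2$. On the good locus near $p_0$,
\[
 \Ric(\Omega)\geq\tfrac12\omega_P-C\omega_0,\qquad
 \omega_P:=\sum_a\frac{i\,\dd t_a\wedge\dd\bar t_a}{|t_a|^2y_a^2}.
\]
\end{lemma}

\begin{proof}
We first check that the nodes impose independent conditions on $V$. Let $Z=Z(p_0)$, let $\mathcal I\subset\mathcal O_Z$ be the ideal of the nodes, and let $\sigma:Z'\to Z$ be the normalization. By adjunction, $\mathcal I\otimes L=\sigma_*(K_{Z'}\otimes\sigma^*K_M^{-1})$. This sheaf has no $H^1$, because $K_M^{-1}$ is ample. As $V\to H^0(Z,L)$ is onto, the differentials $\dd t_a$ are independent. Complete the $t_a$ to coordinates $(t,w)$.

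By Lemma~\ref{lem:node}, $\Phi=\Phi_0+\sum\beta_a|t_a|^2y_a$. Differentiating, we find that its complex Hessian is
\[
 \operatorname{diag}(\beta_1y_1,\dots,\beta_ey_e,0,\dots,0)+H+\sum_a y_a\,(t_aP_a+\bar t_aP_a^*),
\]
with smooth matrices $H$ and $P_a$. Since $\Omega\geq C^{-1}\omega_0$, the $\beta_a$ are positive and the $ww$-block of $H(p_0)$ is positive definite. Dividing the $a$-th row by $y_a$, we see that the determinant is $y_1\cdots y_eF$. Here $F$ is a polynomial with smooth coefficients in the functions $1/y_a$, $t_ay_a$ and $\bar t_ay_a$, and it has a positive limit at $p_0$.

Each of these functions tends to zero at $p_0$. So do its differential and its complex Hessian, measured in the metric $\omega_P+\omega_0$. Hence $\ddb\log F\leq o(1)\,\omega_P+C\omega_0$. Since $-\ddb\log(y_1\cdots y_e)=\omega_P$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:D}(i)]
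Let $n=2$, and let $\gamma:[0,1]\to B$ be a geodesic with $\gamma(0)\in\tB$. Suppose that it first meets the discriminant at a time $s_0<1$. By Theorem~\ref{thm:C}, the curve $Z(\gamma(s_0))$ is log canonical. On a smooth surface, this means that it is reduced and has only nodes.

Fix $s_1\in(s_0,1)$. Since geodesics do not branch, $\gamma|_{[0,s_1]}$ is the only geodesic between its endpoints. So it is the uniform limit of $\Omega_l$-geodesics $\gamma_l$ with the same endpoints, and the convergence is smooth on compact subsets of $[0,s_0)$. The second variation formula gives
\[
 \int_0^{s_1}\chi^2\Ric_{\Omega_l}(\dot\gamma_l,\dot\gamma_l)\,\dd s\leq(2N-1)\int_0^{s_1}\dot\chi^2\,\dd s,
 \qquad\chi(s)=\sin(\pi s/s_1).
\]
The integrand on the left is nonnegative. By Fatou's lemma, $\Ric_\Omega(\dot\gamma,\dot\gamma)$ is integrable on $(s_0/2,s_0)$.

The $\omega_0$-speed of $\gamma$ is bounded. Lemma~\ref{lem:poincare} therefore shows that $\frac{\dd}{\dd s}\log y_1(\gamma(s))$ is square integrable just before $s_0$. This is impossible, because $y_1(\gamma(s))\to\infty$ as $s\uparrow s_0$.
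\end{proof}

\subsection{Higher dimensions}

Let $M=\CP^n$ with the Fubini--Study metric and $L=\mathcal O(d)$, where $n\geq3$ and $d\geq2$. Let $\Sigma$ be the set of hypersurfaces whose only singularity is one ordinary double point. It is a nonempty smooth locally closed hypersurface of $B$, invariant under $\mathrm{GL}_{n+1}(\C)$.

Near a point of $\Sigma$ we use coordinates $z=(t,w)$ with $\Sigma=\{t=0\}$. By Lemma~\ref{lem:node},
\begin{equation}\label{eq:C21}
 \Phi=\Phi_0+\beta E(t),\qquad |D^kE|\leq C|t|^{3-k}\quad(0\leq k\leq4).
\end{equation}
So the Weil--Petersson metric extends across $\Sigma$ as a Lipschitz metric. It is positive definite by Lemma~\ref{lem:scaling}. On $TB|_\Sigma$ it agrees with the smooth K\"ahler metric $\ddb\Phi_0$. Let $\Gamma$ denote the Christoffel symbols of this smooth metric.

\begin{lemma}\label{lem:secondform}
There are $p\in\Sigma$ and $v\in T_p\Sigma$ with $\Gamma^t(v,v)\neq0$.
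\end{lemma}

\begin{proof}
Suppose not. The restriction of the symmetric form $\Gamma^t$ to $T\Sigma$ is the second fundamental form of the holomorphic subbundle $T\Sigma\subset TB|_\Sigma$. As it vanishes, the orthogonal complement $\mathcal N$ of $T\Sigma$ is a holomorphic subbundle. It is invariant under $U(n+1)$, and hence under the complexification $\mathrm{GL}_{n+1}(\C)$.

Fix $p\in\Sigma$ and nonzero vectors $v\in\mathcal N_p$ and $v'\in T_p\Sigma$. They are then orthogonal for the pullback of the metric by any $A\in\mathrm{GL}_{n+1}(\C)$. This pullback is the Weil--Petersson metric of $A^*\omega$, whose volume form is $|\det A|^2(|x|/|Ax|)^{2n+2}$ times that of $\omega$.

The integral formula for the metric remains valid on $\Sigma$. Indeed, in Morse coordinates $|Dp|\geq|z|/C$, and the part of the divisor in $\{|z|<\rho\}$ has volume $O(\rho^{2n-2})$. So this part contributes $O(\rho^{2n-4})$, uniformly in $p$.

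Choose $A$ with $|Ax|^2=|x|^2-\eps h(x)$, where $h$ is any Hermitian form. By the remark after Proposition~\ref{prop:curvature}, the Hermitian product of the two normal fields satisfies
\[
 \int\langle\nu_v,\nu_{v'}\rangle\Big(1-\eps\frac{h(x)}{|x|^2}\Big)^{-n-1}\dd\mu_p=0
\]
for all small $\eps$. Expanding in $\eps$ and polarizing in $h$, we see that the measure $\langle\nu_v,\nu_{v'}\rangle\mu_p$ annihilates all polynomials in the functions $x_a\bar x_b/|x|^2$. By the Stone--Weierstrass theorem, it vanishes. But $\nu_v$ and $\nu_{v'}$ are nonzero holomorphic sections of a line bundle on the regular part of $Z(p)$, which is connected. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:D}(ii)]
Take $p$ and $v$ from Lemma~\ref{lem:secondform}, and work in a small coordinate ball about $p$.

\emph{Step 1: a curve tangent to $\Sigma$.}
Mollify $\Phi$ at scale $\eps$, and solve the geodesic equation of the resulting K\"ahler metric with initial data $(p,v)$. By \eqref{eq:C21}, the second and third derivatives of $\beta E$ are $O(|t|)$, except for the third derivatives taken entirely in $t,\bar t$, which are bounded. So the solutions exist on a fixed interval and satisfy
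\[
 |\ddot z+\Gamma(\dot z,\dot z)|\leq C\big(|t|+|\dot t|^2+\eps\big).
\]
A subsequence converges in $C^1$ to a $C^{1,1}$ curve $\gamma(s)=(t(s),w(s))$ of constant speed, which satisfies the same inequality with $\eps=0$. As $t(0)=\dot t(0)=0$, we have $t=O(s^2)$ and $\dot t=O(s)$. Hence $\ddot t=-\Gamma^t(v,v)+O(s)$. For small $s$, therefore,
\begin{equation}\label{eq:parabola}
 |t(s)|\asymp s^2,\qquad |\dot t(s)|^2\leq C|t(s)|.
\end{equation}
Thus $\gamma(0)\in\Sigma$, while for small $s\neq0$ the curve lies in $\tB$ and solves the Weil--Petersson geodesic equation.

\emph{Step 2: the curve is minimizing.}
By \eqref{eq:C21}, the Lagrangian $\mathcal L(z,\xi)=\|\xi\|_z^2$ can be written as
\[
 \mathcal L(z,\xi)=\mathcal L_1(z,\xi)+b(z)\,|\dd t(\xi)|^2.
\]
Here $\mathcal L_1$ is a quadratic form with $C^{1,1}$ coefficients, and $b$ is Lipschitz with $|D^2b|\leq C/|t|$. Treating the cases $|\eta|\leq|t|/2$ and $|\eta|>|t|/2$ separately, we get
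\[
 |b(z+\eta)-b(z)-Db(z)\eta|\leq C|\eta|^2/|t|.
\]
Along $\gamma$, the factor $1/|t|$ is absorbed by $|\dot t|^2$, thanks to \eqref{eq:parabola}.

Let $\gamma+\eta$ be a Lipschitz curve in the coordinate ball, defined on $[-\delta,\delta]$, with $\eta(\pm\delta)=0$. Since the metric is Lipschitz and uniformly positive, for almost every $s$ we have
\[
 \mathcal L(\gamma+\eta,\dot\gamma+\dot\eta)\geq
 \mathcal L(\gamma,\dot\gamma)+D\mathcal L(\gamma,\dot\gamma)(\eta,\dot\eta)
 +C^{-1}|\dot\eta|^2-C|\eta||\dot\eta|-C|\eta|^2.
\]
The linear term integrates to zero, because $\partial_\xi\mathcal L(\gamma,\dot\gamma)$ is Lipschitz in $s$ and the Euler--Lagrange equation holds for $s\neq0$. For small $\delta$, the last three terms together have nonnegative integral, by Poincar\'e's inequality. So $\gamma|_{[-\delta,\delta]}$ minimizes energy, and hence length, among curves in the ball with the same endpoints. For small $\delta$, curves that leave the ball are longer.

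By Proposition~\ref{prop:inner}, $\gamma|_{[-\delta,\delta]}$ is a geodesic of $(B,\Win)$. Its endpoints are smooth hypersurfaces, and its midpoint is singular.
\end{proof}

\end{document}
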